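\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{p}[thr]{Problem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\def\G{\mathcal{G}}
\def\F{\mathcal{F}}

\title{Maximum total distance of graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the work of Kouider and Winkler in 1997, the maximum total distance of a connected graph of order $n$ and minimum degree $\delta$ has been known asymptotically.
We determine it exactly, together with all extremal graphs, for every $\delta\ge 2$ and every $n\ge 100(\delta+1)^4$.
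This solves a problem of Knor, \v{S}krekovski and Tepeh for all but finitely many orders for each $\delta$.
In the same range we prove their conjecture that among the regular graphs of given order and degree, the total distance is maximized by a graph of maximum diameter. This was previously known for cubic graphs.
\end{abstract}

\section{Introduction}

For a connected graph $G$, let $W(G)=\sum_{\{u,v\}}d(u,v)$ be its total distance, or Wiener index, and let $\mu(G)=W(G)/\binom n2$ be its average distance.
Among the graphs of order $n$, the path has the largest total distance.
What happens when the degrees are bounded from below has been studied since the program Graffiti conjectured that $\mu(G)\le n/\delta$ for $\delta$-regular graphs.

Kouider and Winkler~\cite{KW} proved that minimum degree $\delta$ implies $\mu(G)\le \frac n{\delta+1}+2$, which is asymptotically sharp.
Dankelmann and Entringer~\cite{DE} found a spanning tree satisfying a bound of the same form, and Alochukwu and Dankelmann~\cite{AD} took the maximum degree into account.
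The best general bound we know of is due to Beezer, Riegsecker and Smith~\cite{BRS}:
\begin{equation}\label{eq:BRS}
W(G)\le \frac{n^3-n-2|E(G)|}{2(\delta+1)}\le\frac{n^3}{2(\delta+1)}-\frac n2 .
\end{equation}
Knor, \v{S}krekovski and Tepeh asked for the exact answer.

\begin{p}[\cite{KST16}]\label{prob}
Determine the maximum total distance of a connected graph of order $n$ and minimum degree at least $\delta$.
\end{p}

The problem is repeated in~\cite[Section 3]{KST23} and was still reported as open in October 2026~\cite{KSS}.
We solve it when $n$ is large in terms of $\delta$. Throughout the paper we write
$$m=\delta+1\qquad\text{and}\qquad n=qm+\rho\quad\text{with } 0\le \rho<m .$$
The answer involves two constants $\lambda$ and $\tau$, which depend on the residue $\rho$:
\begin{equation}\label{eq:const}
\begin{array}{c|c|c}
 & \lambda & \tau\\ \hline
\rho=0 & 4m-2 & 2m-2\\
\rho=1 & 3m+1 & m+1+\lfloor \delta/2\rfloor\\
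\rho=2 & 2m+4 & 2+2\lfloor m/2\rfloor\\
\rho\ge3 & \rho(m+\rho) & \rho^2+\left\lfloor \frac12 (m-\rho)\min\{\rho,\,2\delta-2\rho\}\right\rfloor
\end{array}
\end{equation}
The one exception is that $\tau=4$ when $\delta=2$ and $\rho=1$.
The extremal graphs form a family $\F_{n,\delta}$, defined in Section~\ref{sec:not}. They are blow-ups of a path by cliques whose orders repeat with period three, adjusted at both ends.

\begin{thr}\label{main}
Let $\delta\ge2$ and $n\ge 100(\delta+1)^4$. Every connected graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies
$$W(G)\le \frac{n^3-(m+\lambda)n}{2m}+\tau .$$
The graphs attaining this bound are exactly the members of $\F_{n,\delta}$.
\end{thr}

The usual example showing that~\eqref{eq:BRS} is asymptotically sharp is a chain of copies of $K_{\delta+1}$ minus an edge, linked by bridges.
For many residues such a chain is not extremal, however its ends are chosen.
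For instance, when $\delta=6$ and $n\equiv4 \pmod 7$, the unique extremal graph is the $2$-connected graph in Figure~\ref{fig:ex}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.25cm, b/.style={circle,draw,minimum size=9mm,inner sep=0pt,font=\small}]
\node[b] (a0) at (0,0) {$K_4$};
\node[b] (a1) at (1,0) {$3K_1$};
\node[b] (a2) at (2,0) {$K_2$};
\node[b] (a3) at (3,0) {$K_2$};
\node[b] (a4) at (4,0) {$K_3$};
\node (a5) at (5,0) {$\cdots$};
\node[b] (a6) at (6,0) {$K_3$};
\node[b] (a7) at (7,0) {$K_2$};
\node[b] (a8) at (8,0) {$K_2$};
\node[b] (a9) at (9,0) {$3K_1$};
\node[b] (a10) at (10,0) {$K_4$};
\draw[very thick] (a0)--(a1)--(a2)--(a3)--(a4)--(a5)--(a6)--(a7)--(a8)--(a9)--(a10);
\end{tikzpicture}
\caption{The extremal graph for $\delta=6$ and $\rho=4$. Consecutive parts are completely joined.}
\label{fig:ex}
\end{figure}

The proof, given in Section~\ref{sec:min}, adapts the method by which Cambie~\cite{C19} found the minimum total distance for given radius and large order.
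He shows that an extremal graph contains a large clique, deletes vertices from it one at a time, and bounds the change in total distance at each step, with equality only in a rigid configuration.
As there are many steps, a loss of one unit per step cannot be recovered.

In our setting the deletion of a single vertex would violate the degree condition.
We show instead that a nearly extremal graph is, apart from $O(\delta^2)$ vertices, a blow-up of a path, and we delete three consecutive cliques at a time.
This preserves all remaining degrees, and it reduces the gap to the right-hand side of~\eqref{eq:BRS} by an amount which depends only on the two ends of the graph.
Minimizing that amount leads to $\F_{n,\delta}$.
To locate the blow-up, we use a stability version of~\eqref{eq:BRS}, obtained by counting triples of vertices in the spirit of~\cite{KW,BRS}.

\subsection{Relation between maximum diameter and maximum total distance}

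All $\delta$-regular graphs of order $n$ have the same size, so it is plausible that the longest of them also has the largest total distance.
Knor, \v{S}krekovski and Tepeh conjectured that this is so.

\begin{conj}[see \cite{KST16,KST23}]\label{conj}
Among the connected $\delta$-regular graphs of order $n$, some graph of maximum diameter has maximum total distance.
\end{conj}

Chen, Li and Zhang~\cite{CLZ} proved the case $\delta=3$.
The companion conjecture on minimum total distance and minimum diameter was recently disproved by Prizmic~\cite{Pr}.
In Section~\ref{sec:reg} we prove Conjecture~\ref{conj} for every degree and large order, in a stronger form.

\begin{thr}\label{mainreg}
Let $\delta\ge3$ and $n\ge100(\delta+1)^4$, with $n\delta$ even.
Among the connected $\delta$-regular graphs of order $n$, every graph of maximum total distance has maximum diameter.
\end{thr}

\section{Notation and definitions}\label{sec:not}

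All graphs are finite and simple. We fix $\delta\ge2$, so $m\ge3$.
The set of connected graphs of order $n$ and minimum degree at least $\delta$ is denoted by $\G_{n,\delta}$.
We write $N[v]$ for the closed neighbourhood of $v$.
The \emph{deficit} of $G\in\G_{n,\delta}$ is the integer
$$\Phi(G)=n^3-mn-2mW(G).$$
Maximizing $W$ is the same as minimizing $\Phi$, and~\eqref{eq:BRS} gives $\Phi(G)\ge0$.

We will use the following standard fact. If $k$ integers between $0$ and $k-1$ have an even sum and differ pairwise by at most one, then they are the degrees of a graph on $k$ vertices. (Among the graphs of the right order and size, take one minimizing the sum of the squared degrees.)

\begin{defi}
A \emph{layering} of $G\in\G_{n,\delta}$ is a partition of its vertex set into nonempty layers $L_0,\dots,L_D$ such that each edge lies within a layer or joins two consecutive layers.
Put $n_i=|L_i|$, with $n_i=0$ if $i<0$ or $i>D$, and put $N_i=\sum_{j\le i}n_j$.
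For $0\le i\le D$, the \emph{slack} of $L_i$ is
$$s_i=n_{i-1}+n_i+n_{i+1}-m=N_{i+1}-N_{i-2}-m .$$
The \emph{detour} of two distinct vertices $u\in L_i$ and $v\in L_j$ is $d(u,v)-\max\{|i-j|,1\}\ge0$.
The sum of the detours of all unordered pairs is denoted by $X$.
\end{defi}

The degree condition gives $s_i\ge0$. If $s_i=0$, then $N[v]=L_{i-1}\cup L_i\cup L_{i+1}$ for every $v\in L_i$.
When $D\ge2$ we have $s_1=s_0+n_2\ge1$, and likewise $s_{D-1}\ge1$.

\begin{defi}
A \emph{band} is a maximal run $L_g,\dots,L_h$ of at least two consecutive layers of slack $0$. In particular $2\le g<h\le D-2$ when $D\ge2$.
The band is \emph{anchored} if every vertex of $L_i$ has a neighbour in $L_{i+1}$ when $i<g$, and a neighbour in $L_{i-1}$ when $i>h$.
With any band we associate the nonnegative integers
\begin{align*}
\Lambda&=\sum_{i<g}s_i(N_{i-1}+N_i)+\sum_{i>h}s_i(2n-N_{i-1}-N_i),\\
\Gamma&=\sum_{i<g}s_iN_{i-1}N_i+\sum_{i>h}s_i(n-N_{i-1})(n-N_i).
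\end{align*}
\end{defi}

In both expressions, the second sum is the first sum for the reversed layering.
Each layer of a band is a clique which is completely joined to the two layers next to it. So for an anchored band we have
\begin{equation}\label{eq:exact}
d(w,v)=|i-j|\qquad\text{whenever } w\in L_i,\ v\in L_j,\ i\ne j \text{ and } g\le j\le h .
\end{equation}

Finally, we define the extremal graphs. Let $q\ge3$ and
$$D^*=3q-3+\min\{\rho,2\}.$$
A triple $(a,b,c)$ of positive integers with sum $m$ is \emph{admissible} if
$$a=b=1 \text{ when }\rho=0,\qquad b=1\text{ when }\rho=1,\qquad a=m-\rho\text{ when }\rho\ge2 .$$

\begin{defi}\label{def:F}
Let $(a,b,c)$ be admissible and let $D=D^*$.
Let $n_1,\dots,n_{D-1}$ be the first $D-1$ terms of the sequence $a,b,c,a,b,c,\dots$, and put $n_0=m-n_1$ and $n_D=m-n_{D-1}$. These numbers sum to $n$.
Take cliques $L_0,\dots,L_D$ of these orders and join consecutive cliques completely.
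Then delete some edges inside $L_1$, at most $n_2$ at each vertex, and some edges inside $L_{D-1}$, at most $n_{D-2}$ at each vertex.
We call the resulting graph a \emph{chain}.
The family $\F_{n,\delta}$ consists of the chains for which the number of deleted edges is largest, over all admissible triples.
\end{defi}

\section{Problem~\ref{prob} for large order}\label{sec:min}

We first express the deficit in terms of a layering, and use this to evaluate the chains.

\begin{lem}\label{lem:id}
For any layering of $G\in\G_{n,\delta}$ and any band of it, $\Phi(G)=n\Lambda-2\Gamma-2mX$. In particular $\Phi(G)\le n\Lambda$.
\end{lem}

\begin{proof}
For $0\le i\le D$, put
$$Y_i=n(N_{i-1}+N_i)-2N_{i-1}N_i=N_{i-1}(n-N_{i-1})+N_i(n-N_i)+n_i^2 .$$
Since $W(G)=\sum_iN_i(n-N_i)+\sum_i\binom{n_i}2+X$, we have $\sum_iY_i=2W(G)+n-2X$.
Write $\sigma(x,y,z)=xy+yz+zx$. As $m+s_i=N_{i+1}-N_{i-2}$,
\begin{align}
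(m+s_i)(N_{i-1}+N_i)&=\sigma(N_{i-1},N_i,N_{i+1})-\sigma(N_{i-2},N_{i-1},N_i),\label{eq:tele}\\
(m+s_i)N_{i-1}N_i&=N_{i-1}N_iN_{i+1}-N_{i-2}N_{i-1}N_i.\notag
\end{align}
Summing over $i$ gives $\sum_i(m+s_i)Y_i=n(n^2+2nN_{D-1})-2n^2N_{D-1}=n^3$.
Hence $\Phi(G)=\sum_is_iY_i-2mX$.
The value $Y_i$ does not change if $N_{i-1}$ and $N_i$ are replaced by $n-N_{i-1}$ and $n-N_i$, so $\sum_is_iY_i=n\Lambda-2\Gamma$.
\end{proof}

\begin{lem}\label{lem:chain}
Every chain $G$ belongs to $\G_{n,\delta}$ and satisfies $\Phi(G)\le\lambda n$. Moreover
$W(G)\le\frac{n^3-(m+\lambda)n}{2m}+\tau$, with equality exactly when $G\in\F_{n,\delta}$.
\end{lem}

\begin{proof}
The only nonzero slacks are $s_1=n_2$ and $s_{D-1}=n_{D-2}$, so the deletions keep all degrees at least $\delta$.
The pair $(s_1,s_{D-1})$ equals $(1,1)$ if $\rho\le1$, and $(b,c)$ with $b+c=\rho$ if $\rho\ge2$.
The pair $(n_1,n_{D-1})$ equals $(1,1)$, $(a,c)$ or $(a,a)$ for $\rho=0$, $\rho=1$ or $\rho\ge2$ respectively.
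So $\theta=s_1n_0+s_{D-1}n_D$ equals $2m-2$, $m+1$ or $\rho^2$ in these three cases.
For the band $L_2,\dots,L_{D-2}$ we get $\Lambda=m(s_1+s_{D-1})+\theta=\lambda$ and $\Gamma=m\theta$. By Lemma~\ref{lem:id}, $\Phi(G)\le\lambda n$ and
$$W(G)=\frac{n^3-(m+\lambda)n}{2m}+\theta+X .$$
Here $X$ is the number of deleted edges, so it remains to check that its maximum is $\tau-\theta$.

The maximum size of a graph of order $x$ with all degrees at most $y$ is $\lfloor \frac x2\min\{y,x-1\}\rfloor$.
For $\rho=0$ this gives $X=0$.
For $\rho=1$ we maximize $\lfloor a/2\rfloor+\lfloor c/2\rfloor$ subject to $a+c=\delta$, which gives $\lfloor\delta/2\rfloor$ if $\delta\ge3$ and $0$ if $\delta=2$.
For $\rho=2$ we have $b=c=1$ and the maximum is $2\lfloor m/2\rfloor-2$.

For $\rho\ge3$ we have $X\le a(a-1)$ and $X\le\lfloor a\rho/2\rfloor$, where $a=m-\rho$.
If $\rho\ge2(a-1)$, the first bound is attained with $b,c\ge a-1$.
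Otherwise the second bound is attained with $b,c\le a-1$, where we take $b$ and $c$ even if $a$ is odd and $\rho$ is even.
\end{proof}

For each pair of distinct vertices $u,v$ of $G\in\G_{n,\delta}$, fix a shortest path $P_{uv}=x_0x_1\dots x_d$ from $u$ to $v$, where $d=d(u,v)$ and $P_{vu}$ is the reverse of $P_{uv}$.
The next lemma refines~\eqref{eq:BRS}.

\begin{lem}\label{lem:clean}
Let $G\in\G_{n,\delta}$. Then $\Phi(G)\ge0$, and all but at most $3\Phi(G)$ pairs $\{u,v\}$ have the following property.
All vertices of $P_{uv}$ have degree $\delta$, and if $d=d(u,v)\ge3$, then every vertex $w$ satisfies one of the conditions
\begin{itemize}
\item[(i)] $w\in N[u]\cup N[v]$,
\item[(ii)] $|d(u,w)-d(v,w)|=d$,
\item[(iii)] $d(u,w)=i$, $d(v,w)=d-i$ and $x_{i-1},x_i,x_{i+1}\in N[w]$, for some $2\le i\le d-2$.
\end{itemize}
\end{lem}

We call a pair with this property \emph{clean}.

\begin{proof}
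Give the ends of $P_{uv}$ weight $1$ and its inner vertices weight $2$.
Let $\kappa(w;uv)$ be the total weight of the vertices of $P_{uv}$ which lie in $N[w]$.
The weights sum to $2d(u,v)$, so $\sum_w\kappa(w;uv)\ge2m\,d(u,v)$. This inequality is strict if $P_{uv}$ has a vertex of degree more than $\delta$. Let $Z$ be the number of pairs for which that happens.

For a set $T=\{u,v,w\}$ of three vertices, put $\kappa(T)=\kappa(w;uv)+\kappa(u;vw)+\kappa(v;uw)$.
The sum $\kappa(u;uv)+\kappa(v;uv)$ equals $4$ if $uv$ is an edge and $6$ otherwise. Hence
$$2mW(G)+Z\le\sum_T\kappa(T)+6\binom n2-2|E(G)| .$$
Since $6\binom n3+6\binom n2=n^3-n$ and $2|E(G)|\ge(m-1)n$, it follows that
\begin{equation}\label{eq:stab}
\Phi(G)\ge Z+\sum_T\bigl(6-\kappa(T)\bigr).
\end{equation}

If $w\notin\{u,v\}$ and $x_i\in N[w]$, then $d(u,w)-1\le i\le d(u,v)+1-d(v,w)$. Therefore
$$\kappa(w;uv)\le\max\Bigl\{0,\ 2\bigl(3+d(u,v)-d(u,w)-d(v,w)\bigr)-|N[w]\cap\{u,v\}|\Bigr\}.$$
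Let $x\le y\le z$ be the three distances in $T$. We obtain the following bounds on the three terms of $\kappa(T)$, starting with the vertex opposite the longest side.
$$\begin{array}{c|c|c|c|c|c|c}
(x,y,z)&(1,1,1)&(1,1,2)&(1,y,y)&(1,y,y+1)&(2,2,2)&(2,y,y)\\
&&&y\ge2&y\ge2&&y\ge3\\ \hline
\text{bounds}&2,2,2&4,1,1&3,3,0&5,1,0&2,2,2&2,2,0
\end{array}$$
In all other cases $x\ge2$ and $x+z-y\ge3$. Then the last two terms vanish, and the first is at most $6$, with equality only if $z=x+y$.
So $\kappa(T)\le6$ always holds.

By~\eqref{eq:stab}, $\Phi(G)\ge0$, and for all but at most $3\Phi(G)$ pairs $\{u,v\}$ the path $P_{uv}$ has only vertices of degree $\delta$ and $\kappa(T)=6$ for every $T\supset\{u,v\}$.
Take such a pair with $d\ge3$, and a vertex $w$ for which (i) fails.
Then $T=\{u,v,w\}$ has $x\ge2$ and $z\ge3$. So $z=x+y$, and the vertex opposite the longest side contributes $6$.
If this vertex is $u$ or $v$ we have (ii), and if it is $w$ we have (iii).
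\end{proof}

\begin{lem}\label{lem:band}
Let $n\ge100m^4$ and $0\le K\le\frac52m^2$. Every $G\in\G_{n,\delta}$ with $\Phi(G)\le Kn$ has a layering with an anchored band that contains all but at most $12K+4m$ vertices.
\end{lem}

\begin{proof}
We first find a band of linear size.
At most $3Kn<\binom n2$ pairs are not clean. Let $\{u,v\}$ be a clean pair for which $d=d(u,v)$ is largest. Then
$$\frac{n^3-(m+K)n}{2m}\le W(G)\le\frac{dn^2}2+3Kn^2 ,$$
so $d\ge\frac nm-16m^2$. As $\frac nm\ge300m^2$, this gives $d-11\ge\frac{3n}{4m}$.

Put $f(w)=d(u,w)-d(v,w)$ and $M_i=\{w: d(u,w)=i,\ d(v,w)=d-i\}$.
A vertex satisfying (i) or (ii) has $|f(w)|\ge d-2$, so every vertex with $|f(w)|\le d-3$ satisfies (iii).
Let $w\in M_i$ with $3\le i\le d-3$. Since $f$ changes by at most $2$ along an edge, all neighbours of $w$ satisfy (iii). Consequently
$$N[w]\subseteq M_{i-1}\cup M_i\cup M_{i+1}\subseteq N[x_i].$$
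Both inclusions are equalities, because $|N[w]|\ge m=|N[x_i]|$.

The vertices outside $M_3\cup\dots\cup M_{d-3}$ form the sets $A=\{w:f(w)<6-d\}$ and $B=\{w:f(w)>d-6\}$, and there is no edge between $A$ and $B$.
So all edges leaving $A$ end in $M_3$, and all edges leaving $B$ end in $M_{d-3}$.
Partition $A$ by the distance to $M_3$, and $B$ by the distance to $M_{d-3}$.
This gives a layering in which $M_3,\dots,M_{d-3}$ are part of an anchored band $L_g,\dots,L_h$.
The set $U=L_{g+2}\cup\dots\cup L_{h-2}$ consists of at least $d-9$ layers, so $|U|\ge m(d-11)/3\ge n/4$.

Next, we claim that each $v'\in U$ forms a clean pair with at most $2m$ vertices of $L_0\cup\dots\cup L_{g-1}$.
Let $v'\in L_j$, and let $u'\in L_i$ be such a vertex with $i$ as small as possible.
By~\eqref{eq:exact}, $d(u',v')=j-i\ge3$, so $P_{u'v'}$ has one vertex in each of $L_i,\dots,L_j$.

Consider $w\in L_i\cup\dots\cup L_g$. By~\eqref{eq:exact} we have $2\le d(v',w)\le d(v',u')$. Going through a vertex of $L_{j-1}$ shows that $d(u',w)\le d(u',v')+d(v',w)-2$.
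So with respect to the pair $\{u',v'\}$, the vertex $w$ either lies in $N[u']$ or satisfies (iii).
If $i\le g-4$, then all vertices of $L_{g-2}\cup L_{g-1}\cup L_g$ satisfy (iii). They then lie in the closed neighbourhood of the vertex of $P_{u'v'}$ in $L_{g-1}$, which has degree $\delta$. This gives $s_{g-1}=0$, contradicting the maximality of the band.
Hence $i\ge g-3$.
A vertex of $L_i\cup L_{i+1}$ is too far from $v'$ to satisfy (iii), so $n_i+n_{i+1}\le|N[u']|=m$.
Also $n_{g-1}\le m$, as $s_g=0$. This proves the claim.

The same holds on the other side of the band. So if $t$ vertices lie outside the band, at least $(t-4m)|U|$ pairs are not clean. Thus $t\le 12K+4m$.
\end{proof}

\begin{lem}\label{lem:del}
Let $G\in\G_{n,\delta}$ have a layering with an anchored band $L_g,\dots,L_h$ of at least five layers.
Let $G'$ be obtained by deleting $L_{g+1}\cup L_{g+2}\cup L_{g+3}$ and joining $L_g$ completely to $L_{g+4}$.
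Then $G'\in\G_{n-m,\delta}$, the remaining layers of the band form an anchored band of $G'$ with the same value of $\Lambda$, and
$$\Phi(G)=\Phi(G')+m\Lambda .$$
\end{lem}

\begin{proof}
Since $s_{g+1}=s_{g+2}=s_{g+3}=0$, we delete $m$ vertices, and $n_g=n_{g+3}$ and $n_{g+1}=n_{g+4}$.
So the remaining vertices keep their degrees and the remaining layers keep their slacks. The shortened band is anchored, and $\Lambda$ and $\Gamma$ are unchanged.

By~\eqref{eq:exact}, in either graph two vertices with a positive detour both lie before the band or both lie after it.
Since $L_g$ and $L_h$ are cliques, a shortest path between two such vertices stays inside $L_0\cup\dots\cup L_g$ or inside $L_h\cup\dots\cup L_D$.
Hence $X$ is unchanged as well, and Lemma~\ref{lem:id} finishes the proof.
\end{proof}

Repeating this deletion is the step we take from~\cite{C19}.

\begin{prop}\label{prop:key}
Let $n\ge100m^4$ and let $K\le\frac52m^2$ be a nonnegative integer.
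Every $G\in\G_{n,\delta}$ with $\Phi(G)\le Kn$ has a layering with a band of at least three layers for which $\Lambda\le K$.
\end{prop}

\begin{proof}
Take the band from Lemma~\ref{lem:band}, and apply Lemma~\ref{lem:del} until at most four of its layers are left.
The resulting graph $H$ has at most $12K+6m\le32m^2$ vertices, and $\Phi(H)\ge0$ by Lemma~\ref{lem:clean}. Therefore
$$Kn\ge\Phi(G)=\Phi(H)+(n-|V(H)|)\Lambda\ge(n-32m^2)\Lambda .$$
If $\Lambda\ge K+1$, this gives $n\le32m^2(K+1)\le96m^4$, a contradiction.
\end{proof}

It remains to minimize $\Lambda$. We will use that for every layering and every residue $j$ modulo $3$,
\begin{equation}\label{eq:class}
\sum_{\substack{-1\le i\le D+1\\ i\equiv j \ (\mathrm{mod}\ 3)}}(n_{i-1}+n_i+n_{i+1})=n .
\end{equation}
The terms with $i=-1$ and $i=D+1$ equal $n_0$ and $n_D$, and the others equal $m+s_i$.
The next lemma is a form of the classical bounds on the diameter, see~\cite{Moon,CS}. We include its short proof.

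\begin{lem}\label{lem:diam}
Let $q\ge3$. Every layering of $G\in\G_{n,\delta}$ has $D\le D^*$. If $\rho=2$ and $D=D^*$, then $G$ has a bridge.
\end{lem}

\begin{proof}
Equation~\eqref{eq:class} with $j=0$ shows that $D<3q$.
If $D\ge3q-2$, then $j=1$ gives $\rho\ge s_1+s_{3q-2}$. This is at least $1$, and at least $2$ if $D=3q-1$. So $D\le D^*$.

If $\rho=2$ and $D=3q-1$, then $s_1=1$, so $s_0=0$ and $n_2=1$.
Now $j=2$ gives $2\ge n_0+s_2=1+n_3$. So $n_2=n_3=1$, and the edge between $L_2$ and $L_3$ is a bridge.
\end{proof}

\begin{prop}\label{prop:low}
Let $q\ge3$ and let $G\in\G_{n,\delta}$ have a layering with a band of at least three layers. Then
\begin{equation}\label{eq:low}
\Lambda-\rho(m+\rho)\ge
\begin{cases}
0&\text{if }D=3q-1,\\
2m+\frac12(\rho-1)(\rho+3)&\text{if }D=3q-2,\\
2m\rho+4m-2&\text{if }D=3q-3,\\
2m(m+\rho)&\text{if }D\le3q-4,
\end{cases}
\end{equation}
and these four bounds are strictly increasing. Moreover $\Lambda\ge\lambda$, and if $\Lambda=\lambda$, then $G$ is a chain.
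\end{prop}

\begin{proof}
Let $S_j$ be the sum of the $s_i$ with $i<g$ and $i\equiv j\pmod3$, and put
$$\alpha=S_0,\qquad\beta=S_1,\qquad\gamma=n_0+S_2,\qquad J=\sum_{i<g}\left\lfloor\frac{i+1}3\right\rfloor s_i .$$
Define $\alpha',\beta',\gamma',J'$ in the same way for the reversed layering.

Choose a layer $L_{3l-1}$ in the band. From $N_{i+1}=N_{i-2}+m+s_i$ we get
$$N_{3l-2}=lm+\alpha,\qquad N_{3l-1}=lm+\beta,\qquad N_{3l}=lm+\gamma ,$$
and in particular $0\le\alpha<\beta<\gamma$.
For $0\le j<l$, compare $N_{3j},N_{3j+1},N_{3j+2}$ with $jm+\gamma$, $(j+1)m+\alpha$ and $(j+1)m+\beta$.
Each $N_t$ falls short of the corresponding value by the sum of the $s_i$ with $i<g$ and $i\in\{t+2,t+5,\dots\}$.
In total, $s_i$ is counted $\lfloor(i+1)/3\rfloor$ times, so
$$\sum_{t=0}^{3l-1}N_t=l(\alpha+\beta+\gamma)+\frac{ml(3l+1)}2-J .$$
Summing~\eqref{eq:tele} over $0\le i\le 3l-1$ now gives
\begin{align*}
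\sum_{i<g}s_i(N_{i-1}+N_i)&=\sigma(N_{3l-2},N_{3l-1},N_{3l})-2m\sum_{t=0}^{3l-1}N_t+mN_{3l-1}\\
&=m\beta+\sigma(\alpha,\beta,\gamma)+2mJ .
\end{align*}
The other end is treated in the same way. So $0\le\alpha'<\beta'<\gamma'$ and $\Lambda=\Lambda_0+2m(J+J')$, where
$$\Lambda_0=m(\beta+\beta')+\sigma(\alpha,\beta,\gamma)+\sigma(\alpha',\beta',\gamma').$$

Let $k=\lfloor D/3\rfloor+1$ and $R=n-km$. Equation~\eqref{eq:class} gives three relations between the two ends, which depend on $D$ modulo $3$.

\textbf{Case 1: $D=3k-1$.} Here $\alpha+\gamma'=\beta+\beta'=\gamma+\alpha'=R$. Eliminating $\gamma$ and $\gamma'$, we find
$$\Lambda_0=R(m+R)+2(\alpha\beta+\alpha'\beta'-\alpha\alpha')\ge R(m+R).$$
As $\beta>\alpha$ and $\beta'>\alpha'$, equality requires $\alpha=\alpha'=0$.

\textbf{Case 2: $D=3k-2$.} Here $\alpha+\beta'=\beta+\alpha'=R$ and $\gamma+\gamma'=R+m$.
Put $t=\beta-\alpha=\beta'-\alpha'$. Then $\beta+\beta'=R+t$ and $(\gamma-\beta)+(\gamma'-\beta')=m-t$, and $1\le t\le\min\{R,m-2\}$. We have
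$$\sigma(\alpha,\beta,\gamma)=3\beta^2-2t\beta+(\gamma-\beta)(\alpha+\beta)\ge3\beta^2-2t\beta+(\gamma-\beta)t,$$
and similarly at the other end. Using $\beta^2+\beta'^2\ge\frac12(R+t)^2$, we get
$$\Lambda_0\ge R(m+R)+\tfrac12R^2+t\left(R+2m-\tfrac32t\right)\ge R(m+R)+2m+\tfrac12(R-1)(R+3).$$
The last step holds since $R+2m>3t$, so the middle expression is smallest for $t=1$.

\textbf{Case 3: $D=3k-3$.} Here $\alpha+\alpha'=R$ and $\beta+\gamma'=\gamma+\beta'=R+m$.
Put $t=\beta+\beta'-R$, so that $2\le t<m$. With $x=\alpha-\alpha'$ and $y=\beta-\beta'$,
$$\Lambda_0=m(R+t)+(m+R)(2R+t)-\tfrac12(R+t)^2+xy+\tfrac12y^2 .$$
Since $xy+\frac12y^2\ge-\frac12x^2\ge-\frac12R^2$, we get
$$\Lambda_0\ge R(m+R)+2m(R+t)-\tfrac12t^2\ge R(m+R)+2mR+4m-2,$$
and equality requires $t=2$.

If $3q-3\le D\le3q-1$, then $R=\rho$ and the three cases give the first three bounds in~\eqref{eq:low}.
If $D\le3q-4$, then $R\ge m+\rho$, and in each case $\Lambda\ge R(m+R)\ge(m+\rho)(2m+\rho)$. This is the fourth bound.
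The four bounds increase because $0\le\rho<m$.

We have $D\le D^*$ by Lemma~\ref{lem:diam}, and for $D=D^*$ the bound~\eqref{eq:low} reads $\Lambda\ge\lambda$.
So $\Lambda\ge\lambda$ in all cases.
Suppose that $\Lambda=\lambda$. Then $D=D^*$ and $J=J'=0$.
Also $\alpha=\alpha'=0$: for $\rho\ge2$ by the equality condition in Case 1, and for $\rho\le1$ by the relations in Cases 2 and 3.
Thus $s_i=0$ for all $i\notin\{1,D-1\}$.

It follows that $n_1,\dots,n_{D-1}$ repeats with period three, that $n_1+n_2+n_3=n_0+n_1=n_{D-1}+n_D=m$, and that all edges allowed by the layering are present except possibly inside $L_1$ and $L_{D-1}$.
Furthermore $n_1=m-\gamma$ and $n_2=\beta$.
If $\rho\ge2$, then $\gamma=\rho$. If $\rho=1$, then $\beta=1$. If $\rho=0$, then $t=2$ gives $\beta=\beta'=1$ and $\gamma=m-1$.
So $(n_1,n_2,n_3)$ is admissible. The degree condition limits the missing edges as in Definition~\ref{def:F}, and hence $G$ is a chain.
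\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ have maximum total distance in $\G_{n,\delta}$.
Comparing $G$ with a chain, Lemma~\ref{lem:chain} gives $\Phi(G)\le\lambda n$.
As $\lambda\le2m^2$, Proposition~\ref{prop:key} provides a band of at least three layers with $\Lambda\le\lambda$.
By Proposition~\ref{prop:low}, $G$ is a chain. The theorem now follows from Lemma~\ref{lem:chain}.
\end{proof}

\section{Conjecture~\ref{conj} for large order}\label{sec:reg}

In this section $\delta\ge3$, $n\ge100m^4$ and $n\delta$ is even. Since $m\delta$ is even, so is $\rho\delta$. Put
$$D^{\mathrm{reg}}=\begin{cases}D^*-1&\text{if $\rho=2$ and $\delta$ is even},\\ D^*&\text{otherwise}.\end{cases}$$
For some residues no chain is regular. We therefore construct regular graphs whose deficit is small enough to exclude every layering with $D<D^{\mathrm{reg}}$.

\begin{lem}\label{lem:con}
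There are an integer $K\le\frac52m^2$ and a connected $\delta$-regular graph $G_0$ of order $n$ such that $\Phi(G_0)\le Kn$, while~\eqref{eq:low} gives $\Lambda>K$ whenever $D<D^{\mathrm{reg}}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:id}, we may take for $K$ the value of $\Lambda$ for a band of $G_0$.
It suffices to compare $K$ with the bound~\eqref{eq:low} for $D=D^{\mathrm{reg}}-1$.

Let $p$ be even with $2\le p\le m-2$. Define a graph $T(p,j)$ of order $(j+1)m$ as follows.
Its layers have orders $p,m-1-p,1$, repeated $j$ times, followed by $p$ and $m-p$. Consecutive layers are completely joined.
The first layer $P$ is an independent set, the last layer but one is a clique minus a perfect matching, and all other layers are cliques.
The vertices of $P$ have degree $\delta-p$ and all others have degree $\delta$.
Except in Case 2, we obtain $G_0$ by placing new layers in front of $P$, and we use the band containing the periodic part. The far end of $T(p,j)$ contributes $2m-p$ to $\Lambda$.

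\textbf{Case 1: $\rho=0$.}
Take $T(2,q-2)$ and a copy of $K_m$ minus an edge. Let $L_1$ consist of the ends of the missing edge, and $L_0$ of the other $m-2$ vertices.
Add a perfect matching between $L_1$ and $P$, and the edge inside $P$.
The nonzero slacks at this end are $s_1=2$ and $s_2=1$. So
$$K=2(2m-2)+(2m+2)+(2m-2)=8m-4,$$
which is less than $2m^2$ as $m\ge4$.

\textbf{Case 2: $\rho=1$.}
Now $m$ is odd. Take the chain with $(a,b,c)=(m-3,1,2)$ and with perfect matchings deleted from $L_1$ and $L_{D-1}$.
It is regular, and $K=3m+1<7m-1$.

\textbf{Case 3: $\rho=2$ and $m$ is odd.}
Put layers $L_0,L_1,L_2$ of orders $4,m-3,1$ in front of $T(2,q-2)$.
Join the vertex of $L_2$ to $L_1\cup P$, and add the edge inside $P$.
On $L_0\cup L_1$ take a clique. Delete from it the edges of a path which has its ends in $L_0$ and has $L_1$ as its set of inner vertices, and also the edge between the other two vertices of $L_0$.
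The nonzero slacks at this end are $s_0=1$ and $s_1=2$. So
$$K=4+2(m+5)+(2m-2)=4m+12<10m+2 .$$

\textbf{Case 4: $\rho=3$ and $m=5$.}
Put the layers $K_3,2K_1,K_1,K_2$ in front of $T(2,q-2)$, and join consecutive layers completely.
The nonzero slacks at this end are $s_1=s_4=1$. So $K=8+18+8=34<40$.

\textbf{Case 5: all remaining cases.}
Here $\rho\ge2$. Put $a=m-\rho$, and let $p$ be the least even integer with $p\ge a$ and $p^2\ge\rho a$.
We check that $p\le m-2$. The largest even integer not exceeding $m-2$ is at least $a$, as we are not in Case 3. For $m\ge6$ it is also at least $m/2\ge\sqrt{\rho a}$. For $m\le5$ only $(m,\rho)=(4,2)$ and $(5,4)$ remain, and there $p=2$.

Put a layer $L_0$ of order $\rho$ in front of $T(p,q-1)$.
Join each vertex of $P$ to $\min\{p,\rho\}$ vertices of $L_0$, going through $L_0$ cyclically.
The number of these edges is even and at least $\rho a$.
So each vertex of $L_0$ receives between $a$ and $p$ of them, and these numbers differ by at most one.
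The degrees still needed inside $L_0$ thus lie between $0$ and $\rho-1$, differ by at most one, and have an even sum because $\rho\delta$ is even. Hence they can be realized.
Inside $P$ we add a regular graph of degree $p-\min\{p,\rho\}$. The result is connected and $\delta$-regular.

At this end $s_0=p-a$ and $s_1=\rho-1$, and the other slacks are $0$. So
$$K=(p-a)\rho+(\rho-1)(2\rho+p)+(2m-p)=\rho(m+\rho)+2(p-a)(\rho-1).$$
Since $\sqrt{\rho a}\le a+\rho/4$, we have $p-a<\rho/4+2$, that is, $4(p-a)\le\rho+7$. Therefore
$$K-\rho(m+\rho)\le\tfrac12(\rho-1)(\rho+7)<2m+\tfrac12(\rho-1)(\rho+3),$$
as required.

In Case 5, $\rho\le m-1$ gives $K\le\frac52m^2-m-5$. In the other cases $K\le\frac52m^2$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainreg}]
The distances from a vertex of maximum eccentricity define a layering in which $D$ is the diameter.
A regular graph of even degree has no bridge. So by Lemma~\ref{lem:diam}, every connected $\delta$-regular graph of order $n$ has diameter at most $D^{\mathrm{reg}}$.

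Let $G$ be such a graph with maximum total distance, and take $K$ and $G_0$ from Lemma~\ref{lem:con}.
Then $\Phi(G)\le\Phi(G_0)\le Kn$.
By Proposition~\ref{prop:key}, $G$ has a layering $L_0,\dots,L_D$ with a band of at least three layers for which $\Lambda\le K$.
Proposition~\ref{prop:low} and the choice of $K$ give $D\ge D^{\mathrm{reg}}$.
The diameter of $G$ is at least $D$, so it equals $D^{\mathrm{reg}}$ and is maximum.
\end{proof}

\section{Conclusion}

For $n\ge100(\delta+1)^4$ we have found the maximum total distance for given order and minimum degree, with all extremal graphs, and we have shown that the extremal regular graphs have maximum diameter.
For each $\delta$ this leaves finitely many orders in Problem~\ref{prob} and Conjecture~\ref{conj}, which our proofs do not cover.
We have not optimized the threshold, and we know of no graph of order at least $2(\delta+1)$ which violates the bound of Theorem~\ref{main}.

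\begin{p}
Does the bound of Theorem~\ref{main} hold for all $n\ge2(\delta+1)$?
\end{p}

Suppose that $\delta\ge3$ and $n\delta$ is even. The count of deleted edges in Lemma~\ref{lem:chain} shows that the members of $\F_{n,\delta}$ are regular if $\rho=1$, if $\rho=2$ and $\delta$ is odd, and if $3\le\rho\le2\delta/3$.
For these residues Theorem~\ref{main} also gives the exact maximum over regular graphs.
For the other residues, Theorem~\ref{mainreg} determines the diameter of the extremal regular graphs, and it would be interesting to find their total distance as well.

\end{document}
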